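\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}

\title[Kirchhoff equations with a general potential]{Existence and multiplicity of bound states of a Kirchhoff type equation with a general potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Kirchhoff equation
$$-\Big(a+b\int_{\R^3}|\nabla u|^2\Big)\Delta u+V(x)u=|u|^{p-2}u,\qquad x\in\R^3,$$
where $a,b>0$ and $V$ is a bounded measurable function with a limit $V_\infty>0$ at infinity. For $4\le p<6$ we prove that a nontrivial solution exists for \emph{every} such potential with positive infimum. For all $p\in(2,6)$ we obtain infinitely many solutions under the one-sided bound $V\ge V_\infty-C|x|^{-m}$ near infinity, where $m=m(p)$. We also obtain infinitely many positive solutions if $V-V_\infty$ is positive and decays subexponentially in a single cone. No symmetry, monotonicity, smoothness or smallness of $V$ is required. The proofs use the fact that the nonlocal term forces a solution with $n$ bumps to have bumps of width comparable to $n$, and on that scale every potential is a small perturbation of its limit.
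\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the bound states of
\begin{equation}\label{K}\tag{K}
-\Big(a+b\int_{\R^3}|\nabla u|^2\Big)\Delta u+V(x)u=|u|^{p-2}u,\qquad u\in H^1(\R^3),
\end{equation}
where $a,b>0$ and $2<p<6$. The nonlocal coefficient goes back to Kirchhoff's model of a string whose tension depends on its elongation. Weak solutions of \eqref{K} are the critical points of
$$I(u)=\frac12\int_{\R^3}\big(a|\nabla u|^2+Vu^2\big)+\frac b4\Big(\int_{\R^3}|\nabla u|^2\Big)^2-\frac1p\int_{\R^3}|u|^p.$$

\subsection{Overview and motivation}
When $V$ is constant, \eqref{K} reduces to the scalar field equation by a dilation, and it has infinitely many radial solutions \cite{Az,Lu}. When $V$ only tends to a constant $V_\infty$, compactness is lost through translations. Li and Ye \cite{LY} found ground states for $V\le V_\infty$ under a condition on $x\cdot\nabla V$; see also \cite{TC}. Liu, Luo and Zhang \cite{LLZ} asked for infinitely many solutions without radial symmetry or coercivity, in particular for $p<4$. They obtained such solutions under the hypotheses of Cerami, Devillanova and Solimini \cite{CDS} and a bound on $x\cdot\nabla V$. There $V$ increases radially to its limit, $\partial_rV$ decays more slowly than any exponential, and $|\nabla V|\le C\partial_rV$ near infinity. Multi-peak solutions are known in the semiclassical regime \cite{LPWX,CH}.

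For $b=0$ the theory is older, but it also depends on the way $V$ approaches its limit. If $V\ge V_\infty$ and $V\not\equiv V_\infty$, there is no ground state. The existence theorem of Bahri and Lions \cite{BL} requires exponential decay of $(V-V_\infty)^+$. Infinitely many positive solutions were found for slowly decaying $V>V_\infty$ under radial symmetry \cite{WY}, smallness of $V-V_\infty$ \cite{CPS,AW}, a precise expansion at infinity \cite{DWY,HLWW}, or exponentially small angular oscillation \cite{MP}.

\subsection{Our problem}
Some assumption on $V$ is necessary. If $V$ is smooth with bounded gradient and $\partial_1V>0$, the identity $\int\partial_1V\,u^2=0$ excludes nontrivial solutions. The existence of a limit removes this obstruction, which raises the following question.
\begin{center}
\emph{Does \eqref{K} have a solution as soon as $V$ is positive and has a positive limit?\\ Can it have infinitely many without any monotonicity, symmetry or smallness of $V$?}
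\end{center}

\subsection{Our results}
The standing assumption is
\begin{itemize}
\item[$(V_1)$] $V\in L^\infty(\R^3)$ and $V(x)\to V_\infty>0$ as $|x|\to\infty$.
\end{itemize}

\begin{theorem}\label{T1}
Let $a,b>0$ and $4\le p<6$. If $(V_1)$ holds and $\inf V>0$, then \eqref{K} has a nontrivial solution. More precisely, it has a positive least energy solution, or a sequence of solutions $u_k$ with $I(u_k)\to\infty$.
\end{theorem}

For multiplicity, any one of the following conditions suffices.
\begin{itemize}
\item[$(V_2)$] $V(x)\ge V_\infty-C|x|^{-m}$ for large $|x|$.
\item[$(V_3)$] There is an open cone in which $e^{\gamma|x|}(V(x)-V_\infty)\to+\infty$ as $|x|\to\infty$, for every $\gamma>0$.
\item[$(V_4)$] $\inf V>0$, and for $b=0$ the infimum of $I$ on its Nehari manifold is not attained.
\end{itemize}

\begin{theorem}\label{T2}
For each $p\in(2,6)$ there is $m=m(p)$ with the following property. Let $a,b>0$, and assume $(V_1)$ and one of $(V_2)$, $(V_3)$, $(V_4)$. Then \eqref{K} has a sequence of solutions $u_k$ with $I(u_k)\to\infty$. Under $(V_3)$ the solutions can be taken positive.
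\end{theorem}

\begin{remark}\rm
Condition $(V_2)$ holds whenever $V\ge V_\infty$ outside a compact set. The difference $V-V_\infty$ may then decay at any rate and oscillate in any way. Condition $(V_3)$ holds if
$$V=V_\infty+g(x/|x|)|x|^{-s}+o(|x|^{-s}),$$
with any $s>0$ and any continuous $g$ that is positive somewhere. Condition $(V_4)$ gives an alternative valid for all $p$: either the Schr\"odinger equation has a ground state, or \eqref{K} has infinitely many solutions for every $b>0$.
\end{remark}

We now describe the method. Put $u(x)=v(x/\e)$ with $\e^2=a+b\int|\nabla u|^2$. If $v$ consists of $n$ bumps, then $\e$ is comparable to $n$, and $v$ solves a local equation with potential $V(\e y)$. For large $n$ this potential is close to $V_\infty$ in $L^2$ on every unit ball. Thus the nonlocal term supplies the smallness that is assumed in \cite{CPS,AW}.

The main point is then an alternative (Lemmas \ref{neh} and \ref{alt}). Suppose there is no ground state. Then either distant wide bumps gain enough energy from the potential to beat their mutual attraction, or $V-V_\infty$ decays rapidly in $H^{-1}_{\rm loc}$. In the first case we maximize over positions, amplitudes and $\e$, and get positive solutions. In the second case we use a large self-balanced frame of positive and negative bumps, and pin one of its bumps at the potential.

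\begin{remark}\rm
The dilation is that of \cite{Az,Lu}. The max-min scheme of Section \ref{pos}, including the comparison with the maximum of two functions, follows Cerami, Passaseo and Solimini \cite{CPS}; see also \cite{AW,MP}. The frame is a variant of the configuration of Musso, Pacard and Wei \cite{MPW}, and Fourier analysis of its linearization was used by Ao, Musso and Wei \cite{AMW}. We need quantitative bounds and prove them directly. We do not know whether Theorem \ref{T1} holds for $p<4$, or whether $(V_1)$ alone gives infinitely many solutions. In particular, Theorem \ref{T2} does not cover general slowly decaying wells, of which \cite{LLZ} treats the monotone ones.
\end{remark}

Letters $c,C$ denote positive constants, and integrals are over $\R^3$ unless a domain is shown. Section 2 contains the reduction tools. Section 3 derives Theorem \ref{T1} from a multiplicity criterion. Section 4 proves that criterion and Theorem \ref{T2}.

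\section{Preliminary results}

Multiplying $u$ by a constant and changing $a,b$, we may assume $V_\infty=1$. Put
$$W=V-1,\quad W_\e(y)=W(\e y),\quad f(t)=|t|^{p-2}t,\quad\langle x\rangle=1+|x|.$$
The norms of $H=H^1(\R^3)$, $H^{-1}$ and $L^s$ are $\|\cdot\|$, $\|\cdot\|_{-1}$ and $|\cdot|_s$. For a function $q$, let $[q]=\sup_z\|q\|_{L^2(B_1(z))}$, and let $\|q\|_\M$ be the norm of multiplication by $q$ from $H$ to $H^{-1}$. Then $\|q\|_\M\le C[q]$. By $(V_1)$, the map $\e\mapsto W_\e$ is continuous for $[\,\cdot\,]$, and
\begin{equation}\label{small}
[W_\e]\to0\qquad\text{as }\e\to\infty.
\end{equation}
Define
$$J_q(v)=\frac12\int\big(|\nabla v|^2+(1+q)v^2\big)-\frac1p\int|v|^p.$$
If $J_{W_\e}'(v)=0$ and $\e^2=a+b\e|\nabla v|_2^2$, then $u=v(\cdot/\e)$ solves \eqref{K}, and
\begin{equation}\label{scale}
I(u)=\e^3J_{W_\e}(v)-\frac{(\e^2-a)^2}{4b}.
\end{equation}

Let $U\in H$ be the positive radial solution of $-\Delta U+U=f(U)$, and put $U_z=U(\cdot-z)$ and $c_0=J_0(U)$. We use the following standard facts \cite{Kw,CGNT}. Every positive solution in $H$ is a translate of $U$. The function $U$ is smooth and radially decreasing, with $U\le Ce^{-|y|}$, $|\nabla U|\le CU$ and $|\nabla U|_2^2=3c_0$. The operator $J_0''(U)$ has Morse index one, and its kernel is spanned by $\partial_1U,\partial_2U,\partial_3U$.

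The model energy of $n$ bumps is $g_n(\e)=nc_0\e^3-(\e^2-a)^2/(4b)$. If $\e_n$ is the positive root of $\e^2=a+3nbc_0\e$, then $\e_n\asymp n$, $g_n(\e_n)\asymp n^4$, and
\begin{equation}\label{gn}
g_n'(\e)=\frac\e b(a+3nbc_0\e-\e^2)=-\frac\e b(\e-\e_n)\Big(\e+\frac a{\e_n}\Big).
\end{equation}

Multiply the first eigenfunction of $J_0''(U)$ and the $\partial_iU$ by a radial cutoff equal to one on a large ball. After normalization this gives mutually orthogonal $\chi_0,\dots,\chi_3\in C_c^\infty(B_R)$, with $\chi_0$ radial, such that
$$\int\chi_0U=1,\qquad\int\chi_i\partial_kU=\delta_{ik}\quad(i,k\ge1).$$
Moreover, $J_0''(U)$ is coercive on the functions $L^2$-orthogonal to all four, and negative on $\zeta=\chi_0/|\chi_0|_2^2$.

Call $Y=(y_1,\dots,y_n)$ \emph{$d$-separated} if $|y_i-y_j|\ge d$ for $i\ne j$. Given signs $s_j$, put $U_j=U_{y_j}$, $\chi_{ij}=\chi_i(\cdot-y_j)$, $\zeta_j=\zeta(\cdot-y_j)$ and $S_Y=\sum s_jU_j$. Define
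\begin{align*}
H_Y&=\Big\{\phi\in H:\int\phi\chi_{ij}=0\ \text{ for }1\le i\le3\text{ and all }j\Big\},\\
H_Y^+&=\Big\{\phi\in H_Y:\int\phi\chi_{0j}=0\ \text{ for all }j\Big\}.
\end{align*}
Then $H_Y=H_Y^+\oplus\operatorname{span}\{\zeta_j\}$. For large $d$, counting points in balls gives $\sum_{j:\,|y-y_j|\ge d/2}U_j(y)\le Ce^{-d/4}$, with $C$ independent of $n$.

\begin{lemma}\label{lin}
There are $d_0,\eta,c_*>0$, independent of $n$, with the following property. Let $Y$ be $d_0$-separated, let $\|q\|_\M\le\eta$, and let $v\in H$ satisfy $|v-S_Y|_\infty\le\eta$ or $\|v-S_Y\|\le\eta$. Then
$$J_q''(v)[\phi,\phi]\ge c_*\|\phi\|^2\ \text{ on }H_Y^+,\qquad J_q''(v)[\phi,\phi]\le-c_*\|\phi\|^2\ \text{ on }\operatorname{span}\{\zeta_j\}.$$
The form $J_q''(v)$ is invertible on $H_Y$, with inverse of norm at most $2/c_*$.
\end{lemma}

\begin{proof}
First let $q=0$ and $v=S_Y$. Choose cutoffs with $\theta_0^2+\sum\theta_j^2=1$ and gradients $O(1/d_0)$, where $\theta_j=1$ on $B_{d_0/4}(y_j)$ and $\theta_j=0$ outside $B_{d_0/2}(y_j)$. If $\phi\in H_Y^+$, then $\theta_j\phi$ is orthogonal to all $\chi_{ij}$. As $d_0\to\infty$, the function $f'(S_Y)$ is uniformly close to $f'(U_j)$ on the support of $\theta_j$, and to $0$ on the support of $\theta_0$. The identity
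$$J_0''(S_Y)[\phi,\phi]=\sum_{j\ge0}\Big(J_0''(S_Y)[\theta_j\phi,\theta_j\phi]-\int|\nabla\theta_j|^2\phi^2\Big)$$
gives the first inequality. The second holds because the $\zeta_j$ have disjoint supports.

Both inequalities persist for small $\eta$, since $f'(v)-f'(S_Y)$ is small in $L^{3/2}$ on every unit ball. Finally, testing $\phi^++\phi^-$ against $\phi^+-\phi^-$ gives the bound on the inverse.
\end{proof}

The same argument shows that $J_q''$ has a modulus of continuity independent of $n$ on the ball $\|v-S_Y\|\le\eta$. We take $\eta$ and $1/d_0$ so small that the matrices $(\int\chi_{ij}\partial_kv)_{i,k=1}^3$ are invertible for all $v$ as above. We also require $\eta\le U(R)/2$, $\eta^{p-2}\le1/4$, and
\begin{equation}\label{coer}
J_q(w)\ge\tfrac14\|w\|^2\qquad\text{if }|w|_\infty\le\eta\text{ and }\|q\|_\M\le\eta.
\end{equation}

\begin{lemma}\label{red}
Let $v=v_\pi\in H_Y$ depend continuously on $\pi=(\e,Y)$, or on $\pi=(\e,t,Y)$ with $t\in\R^n$, in an open set. Suppose that $q=W_\e$ and $v$ satisfy the assumptions of Lemma \ref{lin}, and that
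$$J_{W_\e}'(v)=\sum_{i,j}\lambda_{ij}\chi_{ij}.$$
In the first case assume $\lambda_{0j}=0$, and in the second assume $\int v\chi_{0j}=t_j$. Then
$$F(\pi)=\e^3J_{W_\e}(v_\pi)-\frac{(\e^2-a)^2}{4b}$$
is of class $C^1$, and
\begin{gather}
\partial_{t_j}F=\e^3\lambda_{0j},\qquad\nabla_{y_j}F=-\e^3\sum_i\lambda_{ij}\int\chi_{ij}\nabla v,\label{dy}\\
\partial_\e F=\frac\e b\big(a+b\e|\nabla v|_2^2-\e^2\big)-\e^2\sum_{i,j}\lambda_{ij}\int\chi_{ij}\,y\cdot\nabla v.\label{de}
\end{gather}
At a critical point of $F$, the function $u=v(\cdot/\e)$ solves \eqref{K} and $I(u)=F$.
\end{lemma}

\begin{proof}
In terms of $u=v(\cdot/\e)$,
$$\e^3J_{W_\e}(v)=\frac{\e^2}2|\nabla u|_2^2+\frac12\int Vu^2-\frac1p|u|_p^p,\qquad\int v\chi_{ij}=\e^{-3}\int u(x)\chi_i(x/\e-y_j)\,dx.$$
These expressions are $C^2$ in $(u,\pi)$. By Lemma \ref{lin} and the implicit function theorem, the constrained critical point $u$ is $C^1$ in $\pi$. Differentiating the Lagrangian at fixed $u$ gives \eqref{dy} and \eqref{de}. At a critical point, \eqref{dy} shows that all multipliers vanish. Then \eqref{de} and \eqref{scale} apply.
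\end{proof}

We shall also use a form of Wa\.zewski's retraction principle.

\begin{lemma}\label{waz}
Let $D$ be a compact manifold with boundary, let $\mathcal B$ be a product of closed Euclidean balls, and let $F(\theta,\xi)$ be $C^1$ near $D\times\mathcal B$. Suppose that the outer normal derivative of $F$ has a constant strict sign on the boundary face of each ball. Write $\mathcal B=\mathcal B_+\times\mathcal B_-$ according to these signs. Assume that, for some interior $\theta_0\in D$, $\xi_0\in\mathcal B_+$ and $\kappa\in\R$,
$$F<\kappa\ \text{ on }\{\theta_0\}\times\{\xi_0\}\times\mathcal B_-,\qquad\nabla_\xi F\ne0\ \text{ on }(\partial D\times\mathcal B)\cap\{F\le\kappa\}.$$
Then $F$ has an interior critical point.
\end{lemma}

\begin{proof}
Suppose not. Use a partition of unity to patch smooth approximations of $-\nabla F$, and of $-\nabla_\xi F$ near $\partial D$. This gives a vector field on the compact set $\{F\le\kappa\}$ along which $F$ strictly decreases. Its $D$-component vanishes on $\partial D$. It points strictly inward on the faces of $\mathcal B_+$ and strictly outward on those of $\mathcal B_-$. Every orbit therefore leaves in finite time through a face of $\mathcal B_-$, and the exit point depends continuously on the initial point. Starting from $\{\theta_0\}\times\{\xi_0\}\times\mathcal B_-$, we get a retraction of $\mathcal B_-$ onto its boundary, which is impossible.
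\end{proof}

\section{Existence}

\subsection{A criterion for multiplicity}
Let $\varphi$ be a dilation of $U$, multiplied by a positive constant so that $|\varphi|_2=1$. Put $\varphi_x=\varphi(\cdot-x)$ and
$$L(x)=\int W\varphi_x^2,\qquad h(x)=\|W\varphi_x\|_{-1}.$$
Both functions are bounded and tend to zero at infinity. They measure the first and second order effects of the potential on a bump at $x$. Consider the condition
\begin{itemize}
\item[$(H_m)$] for some such $\varphi$ and some $c_1,C_1>0$, one has $L(x)+C_1\langle x\rangle^{-m}\ge c_1h(x)^2$ for all $x\in\R^3$.
\end{itemize}

\begin{proposition}\label{crit}
For each $p\in(2,6)$ there is $m=m(p)$ such that, under $(V_1)$ and $(H_m)$, equation \eqref{K} has solutions of arbitrarily large energy for all $a,b>0$.
\end{proposition}

The proof is given in Section 4. We show here that $(H_m)$ holds when there is no ground state. Let $\mathcal N=\{u\ne0:I'(u)u=0\}$ and $c_V=\inf_{\mathcal N}I$.

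\begin{lemma}\label{neh}
Assume $(V_1)$ and $\inf V>0$. Let either $b>0$ and $4\le p<6$, or $b=0$ and $2<p<6$. If $c_V$ is not attained, then $(H_m)$ holds for every $m$.
\end{lemma}

\begin{proof}
Put $\nu=4$ if $b>0$, and $\nu=p$ if $b=0$. On $\mathcal N$ the functional $I$ equals
$$\mathcal G(u)=\Big(\frac12-\frac1\nu\Big)\int\big(a|\nabla u|^2+Vu^2\big)+\Big(\frac1\nu-\frac1p\Big)|u|_p^p.$$
On $\mathcal N$ we also have $|u|_p\ge c$ and $\frac d{ds}I'(su)su|_{s=1}\le-c\|u\|^2$. Hence $\mathcal N$ is a natural constraint, and Ekeland's principle gives a bounded Palais--Smale sequence $u_k\in\mathcal N$ at level $c_V$. Along a subsequence, $u_k\rightharpoonup u$ and $|\nabla u_k|_2^2\to A\ge|\nabla u|_2^2$.

The limit solves $-(a+bA)\Delta u+Vu=f(u)$, so $I'(u)u\le0$. If $u\ne0$, then $su\in\mathcal N$ for some $s\in(0,1]$. Since $c_V\le\mathcal G(su)\le\mathcal G(u)\le c_V$, the infimum would be attained. Thus $u=0$.

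Let $I_\infty$ and $c_\infty$ correspond to $V\equiv1$. Since $u=0$, $(u_k)$ is a Palais--Smale sequence for $I_\infty$ at level $c_V$. By Lions' vanishing lemma \cite{Li}, suitable translates have a nonzero weak limit. The preceding argument then gives $c_\infty\le c_V$. Applied to $V\equiv1$, it also shows that $c_\infty$ is attained by a positive solution. By uniqueness, this is a translate of $\bar U=U(\cdot/\e_1)$, where $\e_1^2=a+3bc_0\e_1$.

Let $u=\bar U(\cdot-x)+\psi$, with $|x|$ large and $\|\psi\|$ small. Then $su\in\mathcal N$ for some $s\in[\frac12,2]$, and
$$I_\infty(su)\le c_\infty-c(s-1)^2+C|s-1|\|\psi\|+C\|\psi\|^2\le c_\infty+C\|\psi\|^2.$$
As $c_\infty\le I(su)=I_\infty(su)+\frac{s^2}2\int Wu^2$, we get $\int Wu^2\ge-C\|\psi\|^2$. With $\varphi=\bar U/|\bar U|_2$, it follows that
$$L(x)+2\int W\varphi_x\psi+C\|\psi\|^2\ge0$$
for all small $\psi$. Choose $\psi$ with $\|\psi\|=h(x)/C$ and $\int W\varphi_x\psi=-h(x)\|\psi\|$. Then $L(x)\ge h(x)^2/C$ for large $|x|$, which implies $(H_m)$.
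\end{proof}

\subsection{Proof of Theorem \ref{T1}}
If $c_V$ is attained at $u$, it is also attained at $|u|$. This is a least energy solution, and it is positive by the strong maximum principle. Otherwise Lemma \ref{neh} and Proposition \ref{crit} apply. \qed

\section{Multiplicity}

\subsection{Positive solutions}\label{pos}
In this subsection all signs are positive and $q=W_\e$. For $Y=(y_1,\dots,y_k)$ and $t\in\R^k$, let
$$\A(t,Y)=\Big\{v\in H_Y:\ \int v\chi_{0j}=t_j\ \text{ for all }j,\quad|v-S_Y|_\infty\le\eta\Big\}.$$
By Lemma \ref{lin}, $J_q$ is uniformly convex on this convex set when $\e$ is large.

\begin{lemma}\label{min}
There are $\tau>0$ and $d\ge d_0$ such that the following holds for large $\e$, uniformly in $k$. If $|t_j-1|\le\tau$ for all $j$ and $Y$ is $d$-separated, then $J_q$ has a unique minimizer $v$ on $\A(t,Y)$. It satisfies
$$v\ge0,\qquad|v-S_Y|_\infty\le\eta/4,\qquad\|v\|\le C(k),\qquad J_q'(v)=\sum\lambda_{ij}\chi_{ij},$$
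and it depends continuously on $(\e,t,Y)$.
\end{lemma}

\begin{proof}
For $g\in L^2$, let $\phi=\mathcal Tg\in H_Y^+$ solve $J_0''(S_Y)[\phi,\psi]=\int g\psi$ for all $\psi\in H_Y^+$. Then $\|\phi\|\le C\|g\|_{-1}$. We claim that
\begin{equation}\label{sup}
|\mathcal Tg|_\infty\le C[g].
\end{equation}
Given $z$, choose $\rho$ constant on each $B_R(y_j)$, with $|\nabla\rho|\le C$ and $|\rho(y)-|y-z||\le C$. Put $\omega=e^{-\gamma\rho}$. Both $\omega\phi$ and $\omega^2\phi$ lie in $H_Y^+$, so
$$c_*\|\omega\phi\|^2\le\int g\omega^2\phi+\int|\nabla\omega|^2\phi^2.$$
For a small fixed $\gamma$ this yields $\|\omega\phi\|\le C[g]$. Hence the local $H^1$ norms of $\phi$ are at most $C[g]$. Testing with $\chi_{ij}$ gives the same bound for the multipliers, and interior $H^2$ estimates prove \eqref{sup}.

Choose $\phi_0\in\operatorname{span}\{\chi_{ij}\}$ so that $S_Y+\phi_0$ satisfies the integral constraints. Its $C^2$ norm is $O(\tau+e^{-d/4})$. For $v=S_Y+\phi_0+\phi$, the equation $J_q'(v)=0$ on $H_Y^+$ reads
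$$\phi=\mathcal T\big(g_0-qv+\mathcal R(\phi_0+\phi)\big),\qquad\mathcal R(\psi)=f(S_Y+\psi)-f(S_Y)-f'(S_Y)\psi,$$
where $g_0\in L^2$ and $|g_0|_\infty\le C(\tau+e^{-d/4})$. The pointwise Lipschitz constant of $\mathcal R$ on $\{|\psi|\le2r\}$ tends to zero with $r$.

Fix a small $r\le\eta/8$, and then take $\tau$, $1/d$ and $[q]$ small. By \eqref{sup}, the right side preserves the closed set $\{\phi\in H_Y^+:|\phi|_\infty\le r\}$. It is a contraction there in the norm of $H$, and its fixed point has norm at most $C(k)$. By convexity, the resulting $v$ is the unique minimizer.

Since $v>0$ on the balls $B_R(y_j)$, the function $|v|$ also lies in $\A(t,Y)$. Thus $v=|v|$. Finally, a minimizer becomes admissible for nearby parameters after a small correction in the span of the $\chi_{ij}$. So the minimum value is continuous, and by uniform convexity so is the minimizer.
\end{proof}

We fix $\tau$ and $d$ so that, in addition, $\tau|\zeta|_\infty\le\eta$ and $\min\{U_j,\sum_{i\ne j}U_i\}\le\eta/4$. Let $M(t,Y)$ be the minimum value in Lemma \ref{min}.

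\begin{lemma}\label{add}
For large $\e$ the following hold.
\begin{itemize}
\item[(a)] For one bump, $M(t,z)\le c_0-c(t-1)^2+C[q]$, $\ \limsup_{|z|\to\infty}\sup_tM(t,z)\le c_0$, and
\begin{equation}\label{low}
M(1,z)\ge c_0+\frac12\int qU_z^2-C\|qU_z\|_{-1}^2.
\end{equation}
\item[(b)] If $(t',Y')$ is obtained from $(t,Y)$ by deleting the $j$th bump, then
$$M(t,Y)\le M(t',Y')+M(t_j,y_j).$$
If $|y_i-y_j|=d$ for some $i$, one may subtract from the right side a constant $c_d>0$ independent of $k$ and $\e$.
\item[(c)] For fixed $(\e,t',Y')$ and large $|z|$,
$$M((t',1),(Y',z))\ge M(t',Y')+M(1,z)-Ce^{-|z|/4}.$$
\end{itemize}
\end{lemma}

\begin{proof}
(a) For the upper bounds, test with $U_z+(t-1)\zeta(\cdot-z)$. For \eqref{low}, use uniform convexity at $U_z\in\A(1,z)$ and $J_q'(U_z)=qU_z$.

(b) Let $v',v''$ be the two minimizers on the right, and put $w=\min\{v',v''\}$. Then $0\le w\le\eta/2$ and $|\max\{v',v''\}-S_Y|\le\eta/2$. On each $B_R(y_i)$, the larger function is the one with a bump at $y_i$. Hence $\max\{v',v''\}\in\A(t,Y)$, and \eqref{coer} gives
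$$M(t,Y)\le J_q(v')+J_q(v'')-J_q(w)\le M(t',Y')+M(t_j,y_j)-\tfrac14\|w\|^2.$$
Each minimizer is at least $U(R)/2$ on its own balls. Outside them it is a supersolution of $-\Delta+\beta^2$, where $\beta^2=1+|W|_\infty$. Compare it with a multiple of $e^{-\beta|y-y_i|}/|y-y_i|$, or of the same function centered at $y_j$. If $|y_i-y_j|=d$, this bounds $w$ from below on the unit ball about $(y_i+y_j)/2$, by a constant independent of $k$ and $\e$.

(c) Let $v$ be the minimizer on the left. For a large fixed $R_1$, we have $v\le\eta$ and $q\ge-\frac12$ in the shell $R_1<|y|<|z|-R_1$. Thus $-\Delta v+v/4\le0$ there, and comparison gives
$$v\le C\big(e^{-|y|/3}+e^{-(|z|-|y|)/3}\big).$$
Split $v=\theta v+(1-\theta)v$, where the radial cutoff $\theta$ drops from $1$ to $0$ on $|z|/2<|y|<|z|/2+1$. The pieces belong to $\A(t',Y')$ and $\A(1,z)$. By interior estimates, splitting changes the energy by $O(|z|^2e^{-|z|/3})$.
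\end{proof}

The condition needed to attach distant bumps is
\begin{equation}\label{P}\tag{$P_\e$}
\limsup_{|z|\to\infty}e^{|z|/4}\big(M(1,z)-c_0\big)=+\infty.
\end{equation}

\begin{proposition}\label{positive}
Assume $(V_1)$, and suppose that \eqref{P} holds for all large $\e$. Then, for every large $n$, \eqref{K} has a positive solution with energy at least $g_n(\e_n)$.
\end{proposition}

\begin{proof}
Let $M_k(\e)$ be the supremum of $M(t,Y)$ over the $k$-bump data of Lemma \ref{min}, and put $M_0=0$. By Lemma \ref{add}(a),(b), we have $M_k\le k(c_0+C[q])$. We prove by induction that $M_k>M_{k-1}+c_0$ and that $M_k$ is attained.

The inequality follows from \eqref{P} and Lemma \ref{add}(c), applied to a maximizer for $M_{k-1}$. If a point of a maximizing sequence tended to infinity, parts (a) and (b) would give $M_k\le M_{k-1}+c_0$. Hence $M_k$ is attained.

Suppose a maximizer had $|t_j-1|=\tau$ or $|y_i-y_j|=d$. Then
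$$M_k\le M_{k-1}+c_0+C[q]-\min\{c\tau^2,c_d\}.$$
By \eqref{small}, this is impossible once $\e$ exceeds a constant independent of $k$. So all maximizers are interior.

The function $M_n(\e)$ is continuous, because $|J_q(v)-J_{q'}(v)|\le C[q-q']\|v\|^2$. On $[\e_n/2,2\e_n]$ we have
$$g_n(\e)\le\e^3M_n(\e)-\frac{(\e^2-a)^2}{4b}\le g_n(\e)+o(n^4).$$
By \eqref{gn}, the values of $g_n$ at the endpoints are at most $g_n(\e_n)-cn^4$. Thus $F(\e,t,Y)$ has an interior maximum, of value at least $g_n(\e_n)$. Lemma \ref{red} gives a nonnegative solution, which is positive by the strong maximum principle.
\end{proof}

\subsection{An alternative for the potential}

\begin{lemma}\label{alt}
Assume $(V_1)$ and $(H_m)$. Then either \eqref{P} holds for all large $\e$, or
\begin{equation}\label{fast}
h(x)^2\le C\langle x\rangle^{-m}\qquad(x\in\R^3).
\end{equation}
\end{lemma}

\begin{proof}
Put $\Phi_\e=\e^{-3}U^2(\cdot/\e)$. We first show that, with $C$ independent of large $\e$,
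\begin{equation}\label{second}
\|W_\e U_{x/\e}\|_{-1}^2\le C\,\Phi_\e*(L^2+\e^{-2}h^2)(x).
\end{equation}
For $\psi\in C_c^\infty$, set $\rho=U((\cdot-x)/\e)$ and $\Theta=\rho\,\psi(\cdot/\e)$. Since $|\nabla U|\le CU$,
\begin{equation}\label{wt}
\int\rho^{-2}\Theta^2\le\e^3\|\psi\|^2,\qquad\int\rho^{-2}|\nabla\Theta|^2\le C\e\|\psi\|^2,\qquad\rho(z+w)\le e^{C|w|/\e}\rho(z).
\end{equation}
As $|\varphi|_2=1$, we have $\int W\Theta=\int\big(\int W\varphi_z^2\Theta\big)dz$. Therefore
$$\Big|\int W\Theta\Big|\le\int|L\Theta|+\int h(z)\,\|\varphi_z(\Theta-\Theta(z))\|\,dz.$$
Moreover,
$$\|\varphi_z(\Theta-\Theta(z))\|^2\le C\int\varphi(w)^2\Big(|\nabla\Theta(z+w)|^2+|w|^2\int_0^1|\nabla\Theta(z+sw)|^2ds\Big)dw.$$
Multiply by $\rho(z)^{-2}$ and integrate in $z$. By \eqref{wt} and the exponential decay of $\varphi$, the result is at most $C\e\|\psi\|^2$. The Cauchy--Schwarz inequality now gives
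$$\Big|\int W_\e U_{x/\e}\psi\Big|=\e^{-3}\Big|\int W\Theta\Big|\le C\Big((\Phi_\e*L^2)^{1/2}+\e^{-1}(\Phi_\e*h^2)^{1/2}\Big)(x)\,\|\psi\|.$$
This proves \eqref{second}.

Put $\gamma_\e(x)=M(1,x/\e)-c_0$, insert \eqref{second} in \eqref{low}, and convolve with $\varphi^2$. We have $\varphi^2*W=L$, and $\varphi^2*\Phi_\e\le C\Phi_\e$ by \eqref{wt}. Hence
$$\varphi^2*\gamma_\e\ge\Phi_\e*\big(\tfrac12L-CL^2-C\e^{-2}h^2\big).$$
Let $\tilde L=L+C_1\langle x\rangle^{-m}$, so that $\tilde L\ge c_1h^2\ge0$. Since $L\to0$ at infinity, for large $\e$ the expression in parentheses is at least $\frac14\tilde L-C\langle x\rangle^{-m}$.

Suppose that \eqref{P} fails for one such $\e$, which we now fix. Then $\gamma_\e\le Ce^{-|x|/(4\e)}$, and therefore $\Phi_\e*\tilde L\le C\langle x\rangle^{-m}$. In particular $\int_{B_1(x)}h^2\le C\langle x\rangle^{-m}$. For $|x-x'|\le1$, the quotient $\varphi_x/\varphi_{x'}$ is bounded in $W^{1,\infty}$, so $h(x)\le Ch(x')$. This gives \eqref{fast}.
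\end{proof}

\subsection{Sign-changing solutions}
We now treat the second case of the alternative.

\begin{proposition}\label{nodal}
There is $m=m(p)$ such that, under $(V_1)$ and \eqref{fast}, equation \eqref{K} has solutions of arbitrarily large energy.
\end{proposition}

For $W=0$ this is contained in \cite[Theorem 1.2(i)]{Lu}, which gives radial solutions of unbounded energy. So assume $W\ne0$. A constant $K=K(p)\ge1$ will be fixed below, and we take $m=300K$.

By \eqref{fast},
\begin{equation}\label{loc}
\Big|\int W\psi\Big|\le C\langle x\rangle^{-m/2}\|\psi\|\qquad\text{for }\psi\in H_0^1(B_1(x)).
\end{equation}
Take $\vartheta\in C_c^\infty(B_2)$ equal to one on $B_1$, and write
$$W_\e=q+q',\qquad q(y)=\vartheta(\e^{9/10}y)W_\e(y).$$
The function $q$ is bounded and supported in $|y|\le2\e^{-9/10}$. Hence
\begin{equation}\label{qn}
|q|_1\le C\e^{-2.7},\qquad|q|_{6/5}\le C\e^{-9/4},\qquad|q|_2\le C\e^{-1}.
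\end{equation}
The function $W'=q'(\cdot/\e)$ satisfies \eqref{loc} with constant $C\e^{-m/20}$ on every unit ball. Its mollification at scale $r\le1$ is therefore bounded by $C\e^{-m/20}r^{-5/2}$. Since $\phi\psi\in W^{1,1}$ for $\phi,\psi\in H$, we get $\|W'\|_\M\le C(r+\e^{-m/20}r^{-5/2})$. Taking $r=\e^{-m/70}$ and rescaling gives
\begin{equation}\label{qp}
\|q'\|_\M\le C\e^{-m/70}.
\end{equation}
By \eqref{loc}, the moments $\mu_\alpha=\lim_{r\to\infty}\int\vartheta(x/r)x^\alpha W$ exist for $|\alpha|\le2$, with error $O(r^{5-m/2})$. Taylor's formula and \eqref{qn} give, for each fixed $z$,
\begin{equation}\label{mom}
\int qU_z^2=\sum_{|\alpha|\le2}\e^{-3-|\alpha|}\frac{\mu_\alpha}{\alpha!}\,\partial^\alpha(U_z^2)(0)+O(\e^{-5.4}).
\end{equation}

The next lemma constructs the bump that will be pinned.

\begin{lemma}\label{anchor}
For large $\e$ and every $z$, there is $w_z=U_z+\phi_z\in H_z$ such that $J_q'(w_z)=\sum_{i=1}^3\lambda_i^z\chi_i(\cdot-z)$ and
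\begin{equation}\label{anc}
\|\phi_z\|+|\lambda^z|\le C\e^{-9/4}e^{-|z|},\qquad|\phi_z(y)|\le C\e^{-1}e^{-|y-z|}.
\end{equation}
The function $\Gamma_\e(z)=J_q(w_z)-c_0$ satisfies $|\Gamma_\e(z)|\le Ce^{-2|z|}$. There are $z_*$ and $c>0$ such that either $\Gamma_\e(z_*)\ge c\e^{-5}$ for all large $\e$, or $\Gamma_\e(z_*)\le-c\e^{-5}$ for all large $\e$.
\end{lemma}

\begin{proof}
We have $\|J_q'(U_z)\|_{-1}\le C|q|_{6/5}e^{-|z|}$. Lemma \ref{lin} and the contraction principle give $w_z$, the first estimate in \eqref{anc}, and
\begin{equation}\label{Gam}
\Gamma_\e(z)=\frac12\int qU_z^2+O(\e^{-9/2}e^{-2|z|}).
\end{equation}
The quotient $(f(w_z)-f(U_z))/\phi_z$ is bounded in $L^{6/(p-2)}$ on unit balls, and $6/(p-2)>3/2$. Local elliptic estimates thus give $|\phi_z|_\infty\le C\e^{-1}e^{-|z|}$.

With $G(y)=e^{-|y|}/(4\pi|y|)$,
$$\phi_z=G*\big(f(w_z)-f(U_z)\big)+G*\Big(\sum\lambda_i^z\chi_i(\cdot-z)-qw_z\Big).$$
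Since $|w_z|\le Ce^{-|z|}$ on the support of $q$, the last term is bounded by $C\e^{-1}e^{-|y-z|}$. Fix $\beta<1$ with $\beta(p-1)>1$. Convolution with $G$ is bounded in the sup norms with weights $e^{\beta\min\{|y-z|,r\}}$, uniformly in $r$. Outside a large fixed ball about $z$, the quotient above is as small as we wish. Absorbing and letting $r\to\infty$, we get $|\phi_z|\le C\e^{-1}e^{-\beta|y-z|}$. Then $|f(w_z)-f(U_z)|\le C\e^{-1}e^{-\beta(p-1)|y-z|}$, and one more convolution proves \eqref{anc}.

If $\mu_0>0$, then \eqref{mom} and \eqref{Gam} give $\Gamma_\e(0)\ge c\e^{-3}$. If $\mu_0\le0$, we can choose $z=z_*$ so that
$$\int qU_z^2\le C\e^{-5.4}.$$
Indeed, if $\mu_0<0$, any $z$ will do. If $\mu_0=0$ and some first moment is nonzero, choose $z$ making the first order term in \eqref{mom} negative. Otherwise choose $z$ making the second order term nonpositive, which is possible because its integral in $z$ vanishes.

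Take $\psi_0\in C_c^\infty$ with $\int W\psi_0=1$, and a small fixed $s>0$. Let $\psi\in H_z^+$ be $-s\e^{-2}\psi_0(\e\,\cdot)$, corrected by a combination of the $\chi_i(\cdot-z)$ of size $O(\e^{-5})$. Then
$$\|\psi\|^2\le Cs^2\e^{-5},\qquad|\psi|_1\le C\e^{-5},\qquad\int qU_z\psi=-s\e^{-5}(U(z)+o(1)).$$
Consequently $J_q(U_z+\psi)\le c_0-c\e^{-5}$.

Write $\zeta_z=\zeta(\cdot-z)$ and $\phi_z=\phi^++t\zeta_z$, with $\phi^+\in H_z^+$. Convexity along $H_z^+$ and concavity along $\zeta_z$ give
$$J_q(w_z)\le J_q(U_z+\psi+t\zeta_z)\le J_q(U_z+\psi)+C|J_q'(U_z+\psi)\zeta_z|^2.$$
The last term is at most $C(|\psi|_1+|q|_1)^2\le C\e^{-5.4}$. Hence $\Gamma_\e(z_*)\le-c\e^{-5}$.
\end{proof}

We next describe the frame. Put $\sigma=\min\{p-2,1\}$ and $\delta=\sigma/10$. The interaction of two bumps is $f(U)*U=G*(f(U)*f(U))$. The formula for the convolution of $G$ with a radial function gives, for some $c_2>0$,
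\begin{equation}\label{int}
(f(U)*U)(y)=\Psi(|y|)+O(e^{-(1+\delta)|y|}),\qquad\Psi(r)=c_2e^{-r}/r.
\end{equation}
This expansion may be differentiated once. Set
$$T=-\Psi',\qquad\Lambda(r)=\frac{r\Psi''(r)}{T(r)}=r+1+\frac1{r+1},\qquad\omega=2\sin\frac\pi8<1.$$
For large $\ell$, define $\ell'$ by $T(\ell')=\omega T(\ell)$. Then $\ell'=\ell+\log(1/\omega)+O(1/\ell)$.

Let $N$ be a large integer. As $\ell$ runs through $[K\log N,2K\log N]$, the number $N'=\omega N\ell'/(2\ell)$ varies by at least $cN/\log N$. We choose $\ell$ in this interval so that $N'$ is an integer.

Take two concentric regular octagons in a plane, with circumradii $r_1=2N\ell/\omega$ and $r_2=r_1+N\ell'$ and with vertices on the same eight rays. Join corresponding vertices by spokes. Divide
\begin{itemize}
\item each inner side into $2N$ segments of length $\ell$;
\item each spoke into $N$ segments of length $\ell'$;
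\item each outer side into $2(N+N')$ segments of length $\ell$.
\end{itemize}
Call the division points $\bar y_1,\dots,\bar y_n$, so that $n\asymp N$. Write $i\sim j$ if $\bar y_i,\bar y_j$ are the ends of a segment. Give the sign $+$ to all points on the inner octagon and on the spokes, and alternate the signs along the outer sides. Translate so that an inner vertex is $\bar y_1=0$.

The smallest angle in the frame is $3\pi/8$. Distinct points with $i\not\sim j$ are therefore at distance at least $2\ell\sin(3\pi/16)>1.11\,\ell$. Define
$$E(Y)=-\sum_{i\sim j}s_is_j\Psi(|y_i-y_j|),$$
with each segment counted once. The forces cancel at interior points of the edges. They also cancel at the vertices, because $T(\ell')=\omega T(\ell)$. Thus $\nabla E(\bar Y)=0$.

Equip $X=\{\xi\in(\R^3)^n:\xi_1=0\}$ with the Euclidean norm $|\xi|_*^2=\sum_{i\sim j}|\xi_i-\xi_j|^2$.

\begin{lemma}\label{frame}
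For large $N$, the kernel of $D^2E(\bar Y)$ on $X$ consists of the infinitesimal rotations. All other eigenvalues, with respect to $|\cdot|_*$, have modulus at least $c\ell^{-2}e^{-\ell}$.
\end{lemma}

\begin{proof}
Identify $X$ with the displacements modulo translations. A segment of length $r$, whose ends have relative displacement $\Delta$, contributes
$$-s_is_j\frac{T(r)}r\big(\Lambda(r)|\Delta^\parallel|^2-|\Delta^\perp|^2\big)$$
to the Hessian. Split a displacement into a part that is affine on each of the $24$ edges and a part that vanishes at the $16$ vertices. This splitting is orthogonal both for the Hessian and for $|\cdot|_*$. On the second part, the eigenvalues have modulus $T(r)/r$ or $\Lambda(r)T(r)/r$, with $r\in\{\ell,\ell'\}$. These satisfy the required bound.

Let $\xi^{\rm in},\xi^{\rm out}\in(\R^3)^8$ be the displacements of the vertices. On the affine part, the Hessian divided by $T(\ell)$ is
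\begin{equation}\label{macro}
\frac{\mathcal P(\xi^{\rm out})}{r_2}-\frac{\mathcal P(\xi^{\rm in})}{r_1}-\frac{\mathcal S(\xi^{\rm out}-\xi^{\rm in})}{r_2-r_1}
=(r_2-r_1)(\mathcal P-\mathcal S)(\xi')-\frac{r_1r_2}{r_2-r_1}\mathcal P(\xi''),
\end{equation}
where
$$\xi'=\frac{\xi^{\rm out}-\xi^{\rm in}}{r_2-r_1},\qquad\xi''=\frac{\xi^{\rm out}}{r_2}-\frac{\xi^{\rm in}}{r_1}.$$
Here $\mathcal P$ is $\omega^{-1}$ times the sum of $\Lambda(\ell)|\Delta^\parallel|^2-|\Delta^\perp|^2$ over the sides of an octagon. The form $\mathcal S$ is $\omega$ times the corresponding sum over the spokes, with $\Lambda(\ell')$.

Both forms split into Fourier modes $j=-3,\dots,4$. Let the radial, tangential and vertical components at vertex $k$ be $e^{ijk\pi/4}(\nu_1,-i\nu_2,\nu_3)$. Put $t=j\pi/8$, $\alpha=\cos t\sin\frac\pi8$ and $\beta=\sin t\cos\frac\pi8$. Up to a common positive constant factor,
\begin{align*}
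\mathcal P&=\Lambda(\ell)|\alpha\nu_1+\beta\nu_2|^2-|\beta\nu_1+\alpha\nu_2|^2-\sin^2t\,|\nu_3|^2,\\
\mathcal S&=\sin^2\tfrac\pi8\,\big(\Lambda(\ell')|\nu_1|^2-|\nu_2|^2-|\nu_3|^2\big).
\end{align*}

The planar block of $\mathcal P$ has determinant $-\Lambda(\ell)(\sin^2\frac\pi8-\sin^2t)^2$. It degenerates only for $j=\pm1$, where it equals $(\Lambda(\ell)-1)\alpha^2|\nu_1\pm\nu_2|^2$. The vertical coefficient vanishes only for $j=0$. Thus $\mathcal P$ has nullity three.

For $j\ne0$, the planar block of $\mathcal P-\mathcal S$ has determinant $-\ell^2\beta^2\sin^2\frac\pi8+O(\ell)$. For $j=0$ it equals $(\Lambda(\ell)-\Lambda(\ell'))\sin^2\frac\pi8\,|\nu_1|^2$, and $\Lambda(\ell)-\Lambda(\ell')\to\log\omega\ne0$. The vertical coefficient vanishes only for $j=\pm1$. Thus $\mathcal P-\mathcal S$ also has nullity three.

All entries are $O(\ell)$, so the nonzero eigenvalues of both forms are bounded away from zero. Since $r_1,r_2,r_2-r_1\asymp N\ell$, the form \eqref{macro} has nullity six, and its other eigenvalues have modulus at least $c/(N\ell)$. Its kernel must consist of the infinitesimal rigid motions. On affine displacements modulo translations, $|\cdot|_*^2$ is comparable to $N^{-1}$ times the squared Euclidean norm of the vertex displacements. The min-max formula for eigenvalues finishes the proof.
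\end{proof}

Let $X_\pm$ be the positive and negative spectral subspaces. We use the parameters
\begin{equation}\label{par}
|\e-\e_n|\le1,\qquad|z|\le\ell/4,\qquad O\in SO(3),\qquad\xi_\pm\in X_\pm,\quad|\xi_\pm|_*\le n^{-1/2},
\end{equation}
and put $\xi=\xi_++\xi_-$ and $y_j=z+O(\bar y_j+\xi_j)$. Then $y_1=z$ and $|\xi_j|\le2$. Neighbors are at distance $\ell+O(1)$, and other pairs are at distance at least $1.1\,\ell$.

The map $(z,O,\xi)\mapsto Y$ is a local diffeomorphism. Indeed, for a skew matrix $Z$, the vector $Z\bar Y$ is orthogonal to $X_\pm$, and $|Z\bar Y|_*\ge c\ell|Z|$, whereas $|Z\xi|_*\le2n^{-1/2}|Z|$.

From now on, $P\lesssim Q$ means $P\le Cn^{k_0}Q$ for large $N$, where the exponent $k_0$ depends at most on $p$ and \emph{not on $K$}. Since $\e\asymp N$ and $m=300K$, \eqref{qp} gives $\|q'\|_\M\le e^{-2\ell}$ for large $N$.

\begin{lemma}\label{forces}
For large $N$, there is a family $v$ as in the first case of Lemma \ref{red}, defined near the parameters \eqref{par}. On these parameters,
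\begin{align}
|F-g_n(\e)-\e^3\Gamma_\e(z)|&\le Cn^{k_0}e^{-\ell/2},\label{F0}\\
|\partial_\e F-g_n'(\e)|&\le Ce^{-|z|/2}+Cn^{k_0}e^{-\ell/2},\label{F1}\\
|\e^{-3}\nabla_{y_j}F-\nabla_{y_j}E|&\le C\e^{-1}e^{-|y_j-z|}+Cn^{k_0}e^{-(1+\delta)\ell}\qquad(j\ge2).\label{F2}
\end{align}
\end{lemma}

\begin{proof}
Put $w_1=w_z$, $w_j=s_jU_j$ for $j\ge2$, and $S=\sum w_j$. By \eqref{anc}, $|w_j|\le Ce^{-|y-y_j|}$ for all $j$. On the Voronoi cell $\Omega_k$ of $y_k$, set
$$A=e^{-|y-y_k|},\qquad B=\sum_{i\ne k}e^{-|y-y_i|}.$$
Then $B\lesssim A$ and $AB\lesssim e^{-\ell}$, so $B\lesssim A^{1/2}e^{-\ell/4}$. It follows that
\begin{equation}\label{AB}
\int_{\Omega_k}A^\sigma B^2\lesssim\int_{\Omega_k}AB^{1+\sigma}\lesssim e^{-(1+2\delta)\ell}.
\end{equation}

\emph{Step 1: construction.} We have
$$J_{W_\e}'(S)-\sum_i\lambda_i^z\chi_{i1}=q(S-w_1)+q'S-\Big(f(S)-\sum_jf(w_j)\Big).$$
The last bracket is $\lesssim A^\sigma B$ on each cell. Also $|y_j|\ge3\ell/4-1$ for $j\ge2$. By \eqref{AB}, the right side has $H^{-1}$ norm $\lesssim e^{-(1/2+\delta)\ell}$. The distance from $S$ to $H_Y$ is $\lesssim e^{-\ell}$.

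We require $K$ to be so large that these errors tend to zero. Lemma \ref{lin} and the contraction principle then give a critical point $v=S+\phi$ of $J_{W_\e}$ on $H_Y$, with
\begin{equation}\label{phi}
\|\phi\|+\sum_i|\lambda_{i1}-\lambda_i^z|+\sum_{i,\ j\ge2}|\lambda_{ij}|\lesssim e^{-(1/2+\delta)\ell}.
\end{equation}
It is the only critical point in a ball of fixed radius about $S_Y$. By the implicit function theorem, used as in Lemma \ref{red}, it is continuous in $(\e,Y)$.

Up to errors $\lesssim e^{-\ell/2}$, we have
$$J_{W_\e}(v)=J_q(w_z)+(n-1)c_0,\qquad|\nabla v|_2^2=|\nabla w_z|_2^2+3(n-1)c_0.$$
The first relation gives \eqref{F0}. The second, with \eqref{de}, \eqref{anc} and \eqref{phi}, gives \eqref{F1}.

\emph{Step 2: forces.} Fix $j\ge2$ and $Z=\partial_kU_j$. Call a quantity \emph{negligible} if it is bounded by the right side of \eqref{F2}. By \eqref{anc} and \eqref{phi}, the difference $J_{W_\e}'(v)Z-\lambda_{kj}$ is negligible. Since $(1-\Delta)Z=f'(w_j)Z$,
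$$J_{W_\e}'(v)Z=\int W_\e vZ-\int\mathcal RZ,\qquad\mathcal R=f(v)-f(w_j)-f'(w_j)(v-w_j).$$
The first integral is negligible. To see this, use the bound on $q'$, the estimate
$$\Big|\int qw_1Z\Big|\le C|q|_1e^{-|z|-|y_j|}\le C\e^{-1}e^{-|y_j-z|},$$
and $|\int q(v-w_1)Z|\lesssim e^{-3\ell/4}e^{-\ell/2}$.

For $p\le3$ we have $|\mathcal R|\le CU_j^{p-3}|v-w_j|^2$. For $p>3$ the same bound holds after adding $C|v-w_j|^{p-1}$. As $|Z|\le CU_j$, this gives
$$|\mathcal RZ|\lesssim AB^{1+\sigma}+\phi^2+|\phi|^p\qquad\text{on }\Omega_j.$$
On $\Omega_i$ with $i\ne j$, we have $|Z|+|w_j|\le CB$ and
$$|\mathcal R-f(w_i)|\lesssim A^\sigma(B+|\phi|)+B^{\sigma}(A+|\phi|)+|\phi|^{p-1}.$$
Using $B|\phi|^{p-1}\le B^{p-1}|\phi|+|\phi|^p$, we get
$$|(\mathcal R-f(w_i))Z|\lesssim AB^{1+\sigma}+\phi^2+|\phi|^p\qquad\text{on }\Omega_i.$$
Finally, $|f(w_i)Z|\lesssim AB^{1+\sigma}$ on every cell other than $\Omega_i$. By \eqref{AB} and \eqref{phi}, the difference $\int\mathcal RZ-\sum_{i\ne j}\int f(w_i)Z$ is negligible.

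By \eqref{anc}, replacing $w_1$ by $U_1$ in this sum costs at most $C\e^{-1}e^{-|y_j-z|}$. Hence \eqref{int} gives, up to negligible terms,
$$\lambda_{kj}=\sum_{i:\ i\sim j}s_i\,\partial_{y_{j,k}}\Psi(|y_i-y_j|).$$
In particular $|\lambda_{kj}|\lesssim e^{-\ell}$. Since $|\int\chi_{ij}\partial_kv-s_j\delta_{ik}|\lesssim e^{-\ell/2}$, formula \eqref{dy} proves \eqref{F2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nodal}]
Fix $K=K(p)$ so large that every term $n^{k_0}e^{-\delta\ell}$ occurring here or above is $O(n^{-3})$. We apply Lemma \ref{waz} with $D=\{|z|\le\ell/4\}\times SO(3)$ and with the three balls in the variables $\e,\xi_+,\xi_-$.

By \eqref{gn} and \eqref{F1}, the outer normal derivative of $F$ is negative at $\e=\e_n\pm1$.

The third derivative of $E$ is bounded by $Ce^{-\ell}$ in the norm $|\cdot|_*$. The point $y_1$ has three neighbors, and $|(\xi_\pm)_j|\le|\xi_\pm|_*$ for each of them. Thus, when $|\xi_\pm|_*=n^{-1/2}$, Lemma \ref{frame} and \eqref{F2} give
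$$\pm\e^{-3}\,\partial_\xi F[\xi_\pm]\ge e^{-\ell}\big(c\ell^{-2}n^{-1}-Cn^{-3/2}\big)>0$$
for large $N$. This verifies the conditions on the faces.

Suppose that $|z|=\ell/4$ and $\partial_\e F=0$. Then $|\e-\e_n|\lesssim e^{-\ell/8}$ by \eqref{gn} and \eqref{F1}. By \eqref{F0} and Lemma \ref{anchor},
\begin{equation}\label{bd}
F=g_n(\e_n)+O(n^{-3}).
\end{equation}
We now use the two cases of Lemma \ref{anchor}.

If $\Gamma_\e(z_*)\le-c\e^{-5}$, then $F\le g_n(\e_n)-cn^{-2}$ at $z=z_*$, for all values of the other parameters. By \eqref{bd}, Lemma \ref{waz} applies to $F$ with $\kappa=g_n(\e_n)-cn^{-2}/2$.

If $\Gamma_\e(z_*)\ge c\e^{-5}$, then $F\ge g_n(\e_n)+cn^{-2}$ at $z=z_*$ and $\e=\e_n$. In this case Lemma \ref{waz} applies to $-F$, for which $\e$ is a variable of $\mathcal B_+$, with $\kappa=-g_n(\e_n)-cn^{-2}/2$.

In both cases we obtain a critical point of $F(\e,Y)$. By Lemma \ref{red} it gives a solution of \eqref{K}, which changes sign because $\|v-S_Y\|$ is small. By \eqref{F0}, its energy is $g_n(\e_n)+O(n^3)$, and this tends to infinity with $N$.
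\end{proof}

\subsection{Proof of Proposition \ref{crit} and Theorem \ref{T2}}
Take $m$ from Proposition \ref{nodal}. Proposition \ref{crit} follows from Lemma \ref{alt} and Propositions \ref{positive} and \ref{nodal}.

Assume $(V_2)$. The negative part of $W$ satisfies $W^-\le C\langle x\rangle^{-m}$, so
$$h(x)^2\le\int W^2\varphi_x^2\le|W|_\infty\Big(L(x)+2\int W^-\varphi_x^2\Big)\le C\big(L(x)+C\langle x\rangle^{-m}\big).$$
Thus $(H_m)$ holds. Under $(V_4)$, it holds by Lemma \ref{neh} with $b=0$. Condition $(H_m)$ concerns only $V$, so in both cases Proposition \ref{crit} applies for every $b>0$.

Finally assume $(V_3)$. Fix a large $\e$, and let $z\to\infty$ along a ray inside the cone. For some $\theta>0$, the function $W_\e$ is positive and small on $B_{\theta|z|}(z)$. By \eqref{low}, for every $\gamma>0$ and all sufficiently large $|z|$,
$$M(1,z)-c_0\ge\int\big(\tfrac12W_\e-CW_\e^2\big)U_z^2\ge ce^{-\gamma|z|}-Ce^{-\theta|z|}.$$
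Taking $\gamma<\min\{\theta,\frac14\}$ proves \eqref{P}. Proposition \ref{positive} gives positive solutions of unbounded energy. \qed

\end{document}
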